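\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OH}{\mathbf{H}^2_{\mathbf{O}}}
\newcommand{\RH}{\mathbf{H}^6_{\mathbf{R}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\title{Rigid Local Systems and Harmonic Maps\\ to the Cayley Hyperbolic Plane}
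\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equivariant harmonic map from the universal cover of a compact K\"ahler manifold to the Cayley hyperbolic plane has rank at most four. The classical maps of rank four take values in a totally geodesic complex hyperbolic plane.
We construct smooth projective surfaces with Zariski dense representations in $F_{4(-20)}$ whose harmonic maps have rank four. In particular, these representations do not factor through curves.
They come from explicit rigid $F_4$-local systems on the four-punctured sphere.
Their images lie in cocompact arithmetic lattices of products having $F_{4(-20)}$ as a factor; we do not decide whether they are discrete in $F_{4(-20)}$ itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Harmonic maps from compact K\"ahler manifolds to locally symmetric spaces of negative curvature are very constrained once their rank exceeds two. For real hyperbolic targets there are no such maps \cite{Sam86}, and for complex hyperbolic targets they are holomorphic or antiholomorphic \cite{Siu80}. They lift to horizontal holomorphic maps to a period domain when the target is quaternionic hyperbolic, by Carlson--Toledo \cite{CT89}, and when it is covered by the Cayley hyperbolic plane $\OH$, by Carlson--Hern\'andez \cite{CH91}. In the last case the rank is at most four.

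These structure theorems leave open whether the maps that they describe exist, apart from those with values in a totally geodesic complex hyperbolic subspace. For quaternionic targets, the standard examples cannot be deformed to new ones \cite{KKP12}, and Carlson--Toledo posed the problem of finding non-geodesic horizontal subvarieties in \cite{CT17}. For the Cayley plane, whose isometry group is $F_{4(-20)}$, the corresponding problem is whether the octonions play any role at all: can a K\"ahler group have a \emph{Zariski dense} representation in $F_{4(-20)}$ whose harmonic map has rank greater than two? As far as we know, no example has been found.

Our purpose is to show that the answer is yes. We construct smooth projective surfaces $X$ and Zariski dense representations $\pi_1(X)\to F_{4(-20)}$ whose equivariant harmonic maps have rank four, with images in infinitely many commensurability classes (Theorem \ref{thm:main}). This settles the problem for representations. It does not settle the stronger version in which the image is required to be discrete.

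Section \ref{sec:prelim} fixes notation for $F_4$ and collects the facts that we need about harmonic maps and parabolic cohomology.
In Section \ref{sec:triples}, we write down a rigid triple in $\SO(6,1)$, together with a compact counterpart.
In Section \ref{sec:quadruples}, we move this triple into a Levi subgroup of $F_4$ and split one of its entries into two involutions. The resulting quadruple is Zariski dense, and its adjoint parabolic cohomology vanishes.

In Section \ref{sec:surfaces}, we let the four punctures move. Rigidity extends the local system to a finite cover of $M_{0,5}$, and we show that a further cover can be compactified.
Section \ref{sec:harmonic} returns to harmonic maps. We compute the rank using a boundary curve on which the monodromy drops back to $\Spin(6,1)$.

\section{Harmonic Maps and Rigid Local Systems}\label{sec:prelim}

\subsection{The Group $F_{4(-20)}$}

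Let $G$ be the complex simple group of type $F_4$, with Lie algebra $\g$ of dimension $52$. It is both adjoint and simply connected. Fix a maximal torus $T$ and a Chevalley basis. These determine a split $\Q$-structure on $G$ and a compact form $G_c$. The roots are
$$\pm\varepsilon_i\pm\varepsilon_j,\qquad \pm\varepsilon_i,\qquad \tfrac12(\pm\varepsilon_0\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3),$$
where $\varepsilon_0,\dots,\varepsilon_3$ is the standard basis of $\R^4$. For $x\in\R^4$, let $t(x)\in T\cap G_c$ be the element on which each root $\beta$ takes the value $e^{i\beta\cdot x}$. Set
$$\alpha=\tfrac12(1,1,1,1),\qquad \alpha'=\tfrac12(1,-1,-1,-1),\qquad \theta=\alpha^\vee(-1)=t(\pi,\pi,\pi,\pi).$$
Exactly sixteen roots take the value $-1$ on $\theta$: the $\pm\varepsilon_i$, and the half-sums with an odd number of minus signs.

\begin{definition}
The group $G_\R=F_{4(-20)}$ is the real form of $G$ obtained by twisting $G_c$ by $\Ad\theta$. Its maximal compact subgroup is the centralizer $K$ of $\theta$ in $G_c$. The \emph{Cayley hyperbolic plane} is the rank one symmetric space $\OH=G_\R/K$. We write $\mathfrak{k}\oplus\mathfrak{p}$ for the Cartan decomposition.
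\end{definition}

We use two subgroups of $G$. The first is the semisimple subgroup $H\cong\Spin_7(\C)$ whose roots are those orthogonal to $\varepsilon_0$. It commutes with $\varepsilon_0^\vee(\C^\times)$. Its noncompact roots are $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, so
$$H\cap G_\R\cong\Spin(6,1),\qquad H\cap G_c\cong\Spin(7).$$
In the seven-dimensional real representation of either group, $t(0,x_1,x_2,x_3)$ rotates three orthogonal positive definite planes through the angles $x_j$ and fixes the remaining line. The orbit of the base point of $\OH$ under $\Spin(6,1)$ is a totally geodesic real hyperbolic space $\RH$.

The second is the image of the homomorphism $\varphi\colon\SL_3(\C)\to G$ with simple roots $\alpha,\alpha'$. This homomorphism is defined over $\Q$ and carries $\mathrm{SU}(3)$ into $G_c$. Its image commutes with the root subgroups of the $\varepsilon_i-\varepsilon_j$ for $i,j\geq1$, because these are long roots orthogonal to $\alpha$ and $\alpha'$. Put
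$$s=\varphi\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.$$
Since $\theta=\varphi(\mathrm{diag}(-1,-1,1))$, the involution $s$ is conjugate to $\theta$ and commutes with it. Hence $s\in K\cap G(\Q)$, and the conjugacy class of $s$ has dimension $16$. Moreover, $s$ normalizes $T$ and acts on it as the reflection in $\alpha$:
\begin{equation}\label{eq:reflection}
tst^{-1}=\alpha^\vee(\alpha(t))\,s,\qquad t\in T.
\end{equation}

\subsection{Equivariant Harmonic Maps}

The analytic input consists of the next two theorems. The rank of a map always means its real rank.

\begin{theorem*}[Corlette \cite{Cor88}, Siu \cite{Siu80}, Sampson \cite{Sam86}]
Let $X$ be a compact K\"ahler manifold, and let $\rho\colon\pi_1(X)\to G_\R$ have Zariski dense image. There is a unique $\rho$-equivariant harmonic map $f\colon\widetilde X\to\OH$. It is real analytic and pluriharmonic. At every point, $df(T^{1,0}\widetilde X)$ is an abelian subspace of $\mathfrak{p}_\C$, once the image point is translated to the base point.
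\end{theorem*}

Pluriharmonic maps from K\"ahler manifolds are harmonic, and they remain pluriharmonic when precomposed with holomorphic maps.

\begin{theorem*}[Theorem 3 of \cite{Sam78}]
A harmonic map from a connected manifold whose rank is everywhere at most one has image contained in a geodesic.
\end{theorem*}

\subsection{Parabolic Cohomology and Rigidity}

Let $U$ be the complement of $n$ points in $\mathbf{P}^1$. Choose standard loops $\gamma_1,\dots,\gamma_n$ around the punctures, with product $1$. A representation of $\pi_1(U)$ on a complex vector space $V$ is then a tuple $(g_1,\dots,g_n)$ with product $1$.

\begin{definition}
A cocycle on $\pi_1(U)$ with values in $V$ is \emph{parabolic} if its value on each $\gamma_i$ lies in the image of $g_i-1$. The \emph{parabolic cohomology} $H^1_p(U,V)$ is the space of parabolic cocycles modulo coboundaries.
\end{definition}

For $V$ irreducible and non-trivial, one has \cite{DW06}
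$$\dim H^1_p(U,V)=(n-2)\dim V-\sum_{i=1}^n\dim\ker(g_i-1).$$
Suppose that the $g_i$ generate a Zariski dense subgroup of $G$, and let $C_i$ be the conjugacy class of $g_i$. For $V=\g$ the formula reads
\begin{equation}\label{eq:rank}
\dim H^1_p(U,\g)=\sum_{i=1}^n\dim C_i-104.
\end{equation}
We record its standard consequence.

\begin{lemma}\label{lem:finite}
Let $C_1,\dots,C_n$ be conjugacy classes in $G$ with $\sum\dim C_i\leq104$. Up to simultaneous conjugation, only finitely many tuples in $C_1\times\dots\times C_n$ have product $1$ and generate a Zariski dense subgroup. Each of them has $H^1_p(U,\g)=0$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{eq:rank}. Consider the variety of all tuples in $\prod C_i$ with product $1$. Its tangent vectors are parabolic cocycles, and the tangent vectors to a $G$-orbit are the coboundaries. So the orbit of a Zariski dense tuple is dense in an irreducible component, and there are finitely many components.
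\end{proof}

For the general linear group there is a sharper statement.

\begin{theorem*}[Theorem 1.1.2 of \cite{Kat96}]
Let $(g_1,g_2,g_3)$ be an irreducible triple in $\GL_m(\C)$ with product $1$, and suppose that the dimensions of the centralizers of the $g_i$ add up to $m^2+2$. Every triple with product $1$ in the same three conjugacy classes is simultaneously conjugate to it.
\end{theorem*}

\section{Rigid Triples in $\SO_7$}\label{sec:triples}

The triples of this section have eigenvalue multiplicities $(3,3,1)$, $(4,3)$ and $(1,\dots,1)$, so they belong to Simpson's odd family \cite{Sim91}. Explicit matrices and invariant forms for that family were studied by Haraoka \cite{Har94} and, in the additive setting, by Gleizer \cite{Gle03}. We need real orthogonal members of prescribed signature, and we construct them directly.

For $\eta=\pm1$, let $V_\eta$ be the real quadratic space with orthogonal basis
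$$e_0,\ e_1,e_1',\ e_2,e_2',\ e_3,e_3',$$
where $\gen{e_0,e_0}=-\eta$ and the other six vectors have norm $1$. Thus $V_1$ is Lorentzian and $V_{-1}$ is Euclidean. Fix $0<u<\pi$ and put $\kappa=\cos u$. Let $r$ be the isometry that fixes $e_0$ and rotates each plane $(e_k,e_k')$ through the angle $u$.

\begin{proposition}\label{prop:triple}
Let $c_j=\cos\tau_j$, for $j=1,2,3$, be distinct numbers in $(-1,1)$ with $1+c_1+c_2+c_3>0$. Suppose that the three numbers
\begin{equation}\label{eq:signs}
\kappa+c_1+c_2+c_3,\qquad-\prod_j(\kappa+c_j),\qquad-\prod_{i<j}(c_i+c_j)
\end{equation}
are non-zero and have sign $\eta$. Then the identity component of $\SO(V_\eta)$ contains an involution $\iota$ such that:
\begin{enumerate}[label=(\roman*)]
\item the $(-1)$-eigenspace of $\iota$ has dimension four;
\item $r\iota$ has eigenvalues $1,e^{\pm i\tau_1},e^{\pm i\tau_2},e^{\pm i\tau_3}$;
\item $\gen{r,\iota}$ acts irreducibly on $V_\eta\otimes\C$.
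\end{enumerate}
\end{proposition}

\begin{proof}
Set
$$p=\kappa+\sum_jc_j,\qquad q=-\kappa^2-\sum_{i<j}c_ic_j,\qquad d=-\prod_j(\kappa+c_j).$$
Comparing the coefficients of $z^2$ and $z$ and the values at $z=-\kappa$ gives
\begin{equation}\label{eq:cubic}
\prod_j(z-c_j)=(z-\kappa)(z+\kappa)^2-p(z^2-\kappa^2)-q(z+\kappa)+d.
\end{equation}
Also $pq-d=-\prod_{i<j}(c_i+c_j)$. The hypothesis therefore says that $\eta p>0$ and $0<\eta d<\eta pq$; in particular $q>0$. So there are column vectors $x,y\in\R^2$ with
$$|x|^2=\frac{\eta p}{1-\kappa},\qquad|y|^2=\frac{q}{1-\kappa^2},\qquad\det(x,y)^2=\frac{\eta d}{(1-\kappa)(1-\kappa^2)},$$
and they are neither proportional nor orthogonal.

Let $B=I+\eta xx^{\mathsf T}-yy^{\mathsf T}$. Evaluating \eqref{eq:cubic} at $z=-1$, we find
$$\det B=1+\eta|x|^2-|y|^2-\eta\det(x,y)^2=\frac{\prod_j(1+c_j)}{(1-\kappa)(1-\kappa^2)}>0.$$
Since $1+\eta|x|^2=(1+\sum c_j)/(1-\kappa)>0$, the form $B$ is positive on the line $y^\perp$. Hence $B$ is positive definite. Choose a basis $m_1,m_2$ of $\R e_1\oplus\R e_2$ with Gram matrix $B$. Then the vectors
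$$b_k=x_ke_0+y_ke_3+m_k,\qquad k=1,2,$$
are orthonormal. Define $\iota$ to be the product of the reflections in the orthonormal vectors $b_1,b_2,e_1',e_2'$. It lies in the identity component and satisfies (i).

To prove (ii), let $\iota_0$ be the product of the reflections in $e_1',e_2'$, and put $A=r\iota_0$. Then $r\iota=A(1-2P)$, where $P$ is the orthogonal projection to the span of $b_1,b_2$. Hence
$$\det(\lambda-r\iota)=\det(\lambda-A)\cdot\det\big(\gen{b_k,Cb_l}\big)_{k,l=1,2},\qquad C=(\lambda+A)(\lambda-A)^{-1}.$$
The map $A$ fixes $e_0$ and rotates the plane $(e_3,e_3')$ through $u$. For $k=1,2$ it acts on the plane $(e_k,e_k')$ as a reflection with $\gen{e_k,Ae_k}=\kappa$. Write $z=(\lambda+\lambda^{-1})/2$ and $w=(\lambda-\lambda^{-1})/2$. Then
$$\det(\lambda-A)=8\lambda^3(\lambda-1)(z-\kappa)w^2,$$
$$wCe_0=(z+1)e_0,\qquad w\gen{e_3,Ce_3}=\frac{z^2-1}{z-\kappa},\qquad w\gen{e_k,Ce_k}=z+\kappa\quad(k=1,2).$$
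It follows that
\begin{align*}
w\big(\gen{b_k,Cb_l}\big)&=-\eta(z+1)xx^{\mathsf T}+\frac{z^2-1}{z-\kappa}\,yy^{\mathsf T}+(z+\kappa)B\\
&=(z+\kappa)I-\eta(1-\kappa)xx^{\mathsf T}-\frac{1-\kappa^2}{z-\kappa}\,yy^{\mathsf T}.
\end{align*}
The determinant of this matrix, multiplied by $z-\kappa$, is the right side of \eqref{eq:cubic}. Therefore
$$\det(\lambda-r\iota)=(\lambda-1)\prod_j(\lambda^2-2c_j\lambda+1).$$

For (iii), suppose that $W$ is a proper non-zero invariant subspace. The projection to $\C e_0$ is a polynomial in $r$, so $e_0$ lies in $W$ or in $W^\perp$. We may assume that $e_0\in W$. Applying $1-\iota$ gives $x_1b_1+x_2b_2\in W$, and so $(x\cdot y)e_3+x_1m_1+x_2m_2\in W$.

The operator $J=(r-r^{-1})/(2\sin u)$ sends $e_k$ to $e_k'$ and $e_k'$ to $-e_k$. Thus $W$ contains the sum of $(x\cdot y)e_3'$ and a combination of $e_1',e_2'$. The first summand is non-zero and fixed by $\iota$, and the second is negated by $\iota$. So $e_3'$ and $e_3$ lie in $W$. Applying $1-\iota$ to $e_3$ gives $y_1b_1+y_2b_2\in W$. As $x$ and $y$ are independent, $W$ contains $b_1,b_2$, hence $e_1,e_2$, hence $e_1',e_2'$. This is a contradiction.
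\end{proof}

\begin{lemma}\label{lem:SO7}
If $\eta=1$ and $u\neq2\pi/3$, then $\gen{r,\iota}$ is Zariski dense in $\SO_7(\C)$.
\end{lemma}

\begin{proof}
A finite subgroup of the identity component of $\SO(6,1)$ fixes a non-zero vector. So $\gen{r,\iota}$ is infinite, and the identity component $M$ of its Zariski closure is non-trivial. Since $7$ is prime and $M$ is not scalar, Clifford's theorem shows that $M$ is either irreducible or a torus with seven distinct weights, permuted transitively. In the second case the weights are stable under negation, so one of them is zero, which contradicts transitivity.

The connected irreducible subgroups of $\SO_7(\C)$ are, up to conjugacy, $\mathrm{PSL}_2\subset G_2\subset\SO_7$, and each is its own normalizer. Hence $r\in M$. A semisimple element of $G_2$ has eigenvalues $1,a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}$ with $a_1a_2a_3=1$. For $r$ this would force $e^{3iu}=1$. So $M=\SO_7(\C)$.
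\end{proof}

\begin{example}
Let $\pi/3<u<7\pi/15$, and consider the angles
\begin{equation}\label{eq:angles}
\tau=\frac{2\pi}{15}(1,4,-5),\qquad\tau'=\frac{2\pi}{15}(7,-2,-5)\equiv7\tau\pmod{2\pi}.
\end{equation}
For $\tau$ we have $(c_1,c_2,c_3)\approx(0.914,-0.105,-0.5)$, and the condition on $u$ says precisely that $-c_2<\kappa<-c_3$. All three numbers in \eqref{eq:signs} are positive. For $\tau'$ we have $(c_1,c_2,c_3)\approx(-0.978,0.669,-0.5)$, and all three are negative. In both cases $1+\sum c_j>0$. So Proposition \ref{prop:triple} applies to $\tau$ with $\eta=1$, and to $\tau'$ with $\eta=-1$.
\end{example}

\section{Rigid Quadruples in $F_4$}\label{sec:quadruples}

\begin{definition}
An angle $u$ is \emph{admissible} if $\pi/3<u<7\pi/15$ and $e^{iu}$ is a root of unity of order prime to $5$.
\end{definition}

There are infinitely many admissible angles; one is $3\pi/7$. From now on $u$ is admissible, and $\tau,\tau'$ are as in \eqref{eq:angles}.

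\subsection{The Construction}

Identify $V_1$ with the seven-dimensional representation of $H\cap G_\R$ in such a way that $t(0,u,u,u)$ acts as $r$. We now write $r=t(0,u,u,u)$, and we write $\iota$ for a lift to $H\cap G_\R$ of the involution that Proposition \ref{prop:triple} attaches to $\tau$. Up to the centre of $H$, which has order two, $\iota$ is conjugate to $t(0,\pi,\pi,0)$. Hence $\iota^2=1$ in $H$. Put
$$\zeta=t(u,0,0,0),\qquad\mu=\zeta r=\alpha^\vee(e^{iu}),$$
and define four elements of $G_\R$ by
\begin{equation}\label{eq:quadruple}
g_1=s,\qquad g_2=s\mu,\qquad g_3=\zeta^{-1}\iota r\iota,\qquad g_4=(r\iota)^{-2}.
\end{equation}
Since $\zeta$ commutes with $H$, we have $g_1g_2g_3g_4=1$.

\begin{proposition}\label{prop:quadruple}
The quadruple \eqref{eq:quadruple} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $g_i$ has finite order, and the conjugacy classes satisfy $\sum\dim C_i\leq104$.
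\item The Zariski closure of $\gen{g_3,g_4}$ has identity component $H$.
\item The $g_i$ generate a Zariski dense subgroup of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:reflection}, $g_2$ is conjugate to $s$. So $C_1=C_2$ has dimension $16$.

The element $g_3$ is conjugate to $t(-u,u,u,u)$. Eighteen of the $48$ roots are orthogonal to $(-1,1,1,1)$, so $\dim C_3\leq30$.

The element $r\iota$ has distinct eigenvalues on $\C^7$. Up to the centre of $H$, it is therefore conjugate to $t(0,\tau)$, and so $g_4$ is conjugate to $t(0,-2\tau)$. Because $\tau_1+\tau_2+\tau_3=0$, the six roots $\pm\varepsilon_0,\pm\alpha,\pm\alpha'$ are trivial on this element. Hence $\dim C_4\leq42$. All of these elements have finite order, and $16+16+30+42=104$. This proves (i).

We have $\gen{g_3,g_4}=\gen{\zeta r,\zeta^{-1}\iota r\iota}$. As $\zeta$ has finite order and commutes with $H$, this group is commensurable with $\gen{r,\iota r\iota}$, which has index at most two in $\gen{r,\iota}$. So (ii) follows from Lemma \ref{lem:SO7}.

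For (iii), let $\mathfrak{m}$ be the Lie algebra of the Zariski closure of the group generated by the $g_i$. It contains $\mathfrak{h}=\mathrm{Lie}(H)$ and $\Ad(s)\mathfrak{h}$. The reflection in $\alpha$ sends $\varepsilon_0$ to $\alpha'$. So $\mathfrak{m}$ contains the two hyperplanes $\ker\varepsilon_0$ and $\ker\alpha'$ of $\mathfrak{t}=\mathrm{Lie}(T)$, and hence all of $\mathfrak{t}$. Grade $\g$ by $\varepsilon_0^\vee$:
$$\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad\dim\g_i=7,8,22,8,7.$$
Then $\g_0=\mathfrak{h}+\mathfrak{t}\subseteq\mathfrak{m}$. Each of $\g_{\pm1}$ is the irreducible spin representation of $\mathfrak{h}$, and $[\g_{\pm1},\g_{\pm1}]=\g_{\pm2}$. The reflection in $\alpha$ sends $\pm\varepsilon_1$ to $\pm(\varepsilon_1-\alpha)$, which are roots of degree $\mp1$. So $\mathfrak{m}$ meets both $\g_1$ and $\g_{-1}$, and $\mathfrak{m}=\g$.
\end{proof}

\subsection{A Compact Galois Conjugate}

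Automorphisms of the field $\C$ act on $G$ through its $\Q$-structure. Since $u$ is admissible, there is an automorphism $\sigma$ that fixes $e^{iu/2}$ and $e^{2\pi i/3}$ and squares $e^{2\pi i/5}$. It raises $e^{2\pi i/15}$ to the seventh power. It fixes $r$, $\zeta$ and $s$, and it preserves $H$.

\begin{proposition}\label{prop:compact}
The elements $\sigma(g_1),\dots,\sigma(g_4)$ lie in a common conjugate of $G_c$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:triple} to $\tau'$, and lift the resulting involution to $\iota_c\in H\cap G_c$. On $\C^7$, both $r\sigma(\iota)$ and $r\iota_c$ have eigenvalues $1,e^{\pm i\tau_j'}$. So the triples
$$\big(r,\ \sigma(\iota),\ (r\sigma(\iota))^{-1}\big),\qquad\big(r,\ \iota_c,\ (r\iota_c)^{-1}\big)$$
lie in the same conjugacy classes of $\GL_7(\C)$. The centralizers have dimensions $19$, $25$ and $7$, whose sum is $7^2+2$. By Katz's theorem the two triples are conjugate. By Schur's lemma the conjugating matrix preserves the quadratic form up to a scalar. As $7$ is odd, we may rescale it to lie in $\SO_7(\C)$.

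This matrix centralizes $r$, and the centralizer of $r$ in $\SO_7(\C)$ is $\GL_3(\C)$. It therefore lifts to an element $th\in H$, where $t\in T$ and $h$ is a product of elements of the root subgroups of the $\varepsilon_i-\varepsilon_j$ with $i,j\geq1$. Conjugation by $th$ fixes $r$ and $\zeta$. It carries $\sigma(\iota)$ into $G_c$, since the centre of $H$ lies in $G_c$.

These properties persist if we multiply $t$ by an element of $\varepsilon_0^\vee(\C^\times)$. Since $\alpha(\varepsilon_0^\vee(a))=a$, we can arrange in this way that $\alpha(t)=1$. Then $t$ commutes with $s$ by \eqref{eq:reflection}, and $h$ commutes with $s$ as well. So conjugation by $th$ carries $s,r,\zeta,\sigma(\iota)$ into $G_c$, and the $\sigma(g_i)$ are words in these elements.
\end{proof}

\section{Local Systems on Projective Surfaces}\label{sec:surfaces}

We now move the punctures, and obtain a variation of local systems in the sense of Dettweiler--Wewers \cite{DW06}. Passing from a rigid local system to a configuration space is a classical step, as is the use of a unitary Galois conjugate. The model for both is the hypergeometric theory of Deligne--Mostow \cite{DM86}.

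\subsection{Moving the Punctures}

Let $M_{0,5}$ be the moduli space of five distinct points on $\mathbf{P}^1$, labelled $1,2,3,4,*$. Forgetting $*$ gives a fibration over $M_{0,4}$ whose fibre is a four-punctured sphere $U$. So $\pi_1(U)$ is a normal subgroup of $\pi_1(M_{0,5})$. Let $\rho_0\colon\pi_1(U)\to G_\R$ send $\gamma_i$ to $g_i$.

\begin{proposition}\label{prop:extend}
There is a normal subgroup $\Pi\subseteq\pi_1(M_{0,5})$ of finite index, containing $\pi_1(U)$, and an extension $\rho\colon\Pi\to G_\R$ of $\rho_0$. The group $\sigma\rho(\Pi)$ lies in a conjugate of $G_c$. In particular, every element of $\rho(\Pi)$ is semisimple.
\end{proposition}

\begin{proof}
Conjugation by $\pi_1(M_{0,5})$ preserves the conjugacy class of each $\gamma_i$ in $\pi_1(U)$. This group therefore acts on the finite set of Lemma \ref{lem:finite}. Let $\Pi$ be the kernel of the action. The image of $\rho_0$ has trivial centralizer in $G$. So for each $\beta\in\Pi$ there is a unique $\rho(\beta)\in G$ with
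\begin{equation}\label{eq:extension}
\rho_0(\beta\gamma\beta^{-1})=\rho(\beta)\rho_0(\gamma)\rho(\beta)^{-1}\qquad\text{for all }\gamma\in\pi_1(U).
\end{equation}
By uniqueness, $\rho$ is a homomorphism extending $\rho_0$, and $\rho(\beta)$ is fixed by the conjugation that defines $G_\R$. The same reasoning applies to $\sigma\rho$ and the compact form given by Proposition \ref{prop:compact}.
\end{proof}

\subsection{Monodromy at Infinity}

The group $\pi_1(M_{0,5})$ is the pure mapping class group of a sphere with five marked points, and $\pi_1(U)$ is the subgroup that pushes the point $*$; see \cite[Section 4.2]{FM12}. The boundary of $\overline M_{0,5}$ is a normal crossings divisor with one component for each pair of marked points. A small loop around a component is the Dehn twist $\tw_\delta$ along a curve $\delta$ enclosing that pair. Let $N$ be the index of $\Pi$.

\begin{lemma}\label{lem:twists}
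For every curve $\delta$ enclosing two marked points, $\rho(\tw_\delta^N)$ has finite order.
\end{lemma}

\begin{proof}
If one of the two points is $*$, then $\tw_\delta$ is conjugate in $\pi_1(U)$ to some $\gamma_i^{\pm1}$, and Proposition \ref{prop:quadruple}(i) applies.

Otherwise, $\delta$ encloses two points $i,j\in\{1,2,3,4\}$. Choose a disjoint curve $\delta'$ enclosing the other two, $k$ and $l$. The annulus between $\delta$ and $\delta'$ contains $*$; let $\nu\in\pi_1(U)$ be its core. We can generate $\pi_1(U)$ by loops $\ell_i,\ell_j,\ell_k,\ell_l$ around the four punctures, with $\ell_i,\ell_j$ disjoint from $\delta'$, with $\ell_k,\ell_l$ disjoint from $\delta$, and with $\nu=\ell_i\ell_j=(\ell_k\ell_l)^{-1}$. The images of these four loops have finite order. Put
$$a=\rho(\tw_\delta^N),\qquad a'=\rho(\tw_{\delta'}^N),\qquad n=\rho(\nu).$$
Then $a$ commutes with $\rho(\ell_k),\rho(\ell_l)$, and $a'$ commutes with $\rho(\ell_i),\rho(\ell_j)$. The elements $a,a',n$ commute with one another. The point-pushing formula $\tw_\delta\tw_{\delta'}^{-1}=\nu^{\pm1}$ gives $aa'^{-1}=n^{\pm N}$.

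Let $\psi\colon\C^\times\to\R$ be any homomorphism of abstract groups. For semisimple $g\in G$, let $\psi(g)$ be the endomorphism of $\g$ that acts by $\psi(\lambda)$ on the $\lambda$-eigenspace of $\Ad g$. This construction is additive on commuting elements, so
\begin{equation}\label{eq:psi}
\psi(a)-\psi(a')=\pm N\psi(n).
\end{equation}
Let $E_\lambda$ be the eigenspaces of $\Ad a$. The map
$$g\longmapsto\sum_\lambda\psi(\lambda)\,\psi\big(\det(\Ad g|_{E_\lambda})\big)$$
is a homomorphism from the centralizer of $a$ to $\R$, and its value at $n$ is $\tr(\psi(a)\psi(n))$. Since $n$ is a product of two elements of finite order in that centralizer, this trace is zero. In the same way $\tr(\psi(a')\psi(n))=0$. By \eqref{eq:psi}, $\tr(\psi(n)^2)=0$. As $\psi(n)$ is diagonalizable with real eigenvalues, it vanishes.

Thus $\psi(a)=\psi(a')$, and this endomorphism commutes with all of $\Ad\rho(\pi_1(U))$. It is scalar by Zariski density, and it is zero because $1$ is an eigenvalue of $\Ad a$. Since $\psi$ was arbitrary, the eigenvalues of $\Ad a$ are roots of unity. The element $a$ is semisimple, so it has finite order.
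\end{proof}

\begin{proposition}\label{prop:surface}
There are a smooth projective surface $X$ and a representation $\rho_X\colon\pi_1(X)\to G_\R$ whose image has finite index in $\rho(\Pi)$. Moreover, there is a holomorphic map $Y\to X$ from a compact Riemann surface such that $\rho_X(\pi_1(Y))$ is a Zariski dense subgroup of $H\cap G_\R\cong\Spin(6,1)$.
\end{proposition}

\begin{proof}
By Selberg's lemma, $\Pi$ has a subgroup $\Pi'$ of finite index with $\rho(\Pi')$ torsion-free. Let $S\to M_{0,5}$ be the corresponding finite \'etale cover. The normalization of $\overline M_{0,5}$ in $S$ is smooth except possibly over the crossing points of the boundary. Resolve it over those points, so as to obtain a smooth projective surface $X$ in which $X-S$ has simple normal crossings.

The map $\Pi'=\pi_1(S)\to\pi_1(X)$ is surjective, and its kernel is normally generated by small loops around the components of $X-S$. Such a loop maps into a small neighbourhood of a boundary point of $\overline M_{0,5}$. It is therefore a product of powers of at most two commuting Dehn twists. By Lemma \ref{lem:twists}, its $N$-th power has image of finite order under $\rho$. As $\rho(\Pi')$ is torsion-free, the loop has trivial image. So $\rho|_{\Pi'}$ descends to a representation $\rho_X$ of $\pi_1(X)$.

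Now let $\delta$ be the curve enclosing the points $1,2$ that is disjoint from $\gamma_3$ and $\gamma_4$. Remove the crossing points from the corresponding boundary component of $\overline M_{0,5}$. A punctured tubular neighbourhood of what remains has fundamental group
$$\Sigma=\gen{\tw_\delta}\times\gen{\gamma_3,\gamma_4},$$
the stabilizer of $\delta$. The cover of this neighbourhood with group $\Sigma\cap\Pi'$ is a punctured tubular neighbourhood of a Zariski open subset of a component $D$ of $X-S$. Its fundamental group surjects onto $\pi_1(D)$, so $\rho_X(\pi_1(D))=\rho(\Sigma\cap\Pi')$. By Lemma \ref{lem:twists}, this group is commensurable with $\gen{g_3,g_4}$. By Proposition \ref{prop:quadruple}(ii), a subgroup of finite index lies in $H$ and is Zariski dense there. Take $Y$ to be the corresponding finite unramified cover of $D$.
\end{proof}

\section{Harmonic Maps Revisited}\label{sec:harmonic}

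The arithmetic part of our result uses two further theorems, which we state for our group $G$.

\begin{theorem*}[Klevdal--Patrikis, Theorem 1.2 of \cite{KP22}]
A Zariski dense representation $\pi_1(U)\to G$ with quasi-unipotent local monodromy and $H^1_p(U,\g)=0$ is conjugate to one with values in $G(\mathcal O_L)$, for some number field $L$.
\end{theorem*}

\begin{theorem*}[Vinberg \cite{Vin71}]
Let $\Delta\subset G$ be Zariski dense, and let $E$ be the field generated by the traces of $\Ad\Delta$. Then $E$ depends only on the commensurability class of $\Delta$, and $\Delta\subseteq\mathbf{G}(E)$ for an $E$-form $\mathbf{G}$ of $G$. If $E$ is a number field and the traces are algebraic integers, then $\Delta$ preserves an $\mathcal O_E$-lattice in $\mathrm{Lie}(\mathbf{G})$.
\end{theorem*}

\begin{theorem}\label{thm:main}
For every admissible $u$, there are a smooth complex projective surface $X$ and a representation $\rho_X\colon\pi_1(X)\to F_{4(-20)}$ with the following properties.
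\begin{enumerate}[label=(\roman*)]
\item The image of $\rho_X$ is Zariski dense.
\item The equivariant harmonic map $f\colon\widetilde X\to\OH$ has rank four on a dense open set, and its image lies in no proper totally geodesic submanifold.
\item If $X'\to X$ is a surjective morphism of smooth projective surfaces, then the pull-back of $\rho_X$ does not factor through a morphism from $X'$ to a smooth curve.
\item The image of $\rho_X$ lies in the projection of an irreducible cocompact arithmetic lattice in $F_{4(-20)}\times G'$, for some semisimple Lie group $G'$.
\end{enumerate}
As $u$ varies, the images fall into infinitely many commensurability classes, even up to conjugation.
\end{theorem}

\begin{proof}
Take $X$, $\rho_X$ and $Y$ from Proposition \ref{prop:surface}. Statement (i) follows from Proposition \ref{prop:quadruple}(iii), since $G$ is connected.

We turn to (ii). The smallest complete totally geodesic submanifold $Z$ containing the image of $f$ is invariant under $\rho_X$. It is not a point, because the image of $\rho_X$ is unbounded. The Lie algebra generated by the transvections along $Z$ is thus non-zero and normalized by a Zariski dense group, so it is the whole Lie algebra of $G_\R$. Hence $Z=\OH$.

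Let $f_Y\colon\widetilde Y\to\OH$ be the pull-back of $f$. It is harmonic, and it is equivariant for a Zariski dense subgroup of $\Spin(6,1)$. The squared distance to $\RH$ is a smooth convex function on $\OH$. Since the curvature is negative, its Hessian is positive definite outside $\RH$. Its composition with $f_Y$ descends to a subharmonic function on the compact surface $Y$, and is therefore constant. If this constant were positive, then $df_Y$ would vanish and $\rho_X(\pi_1(Y))$ would fix a point, which is impossible. So $f_Y$ takes values in $\RH$.

A Zariski dense subgroup of $\Spin(6,1)$ preserves no point or geodesic of $\RH$. By Sampson's theorem, $f_Y$ has rank two at some point $y\in\widetilde Y$.

Suppose that $f$ has rank at most two everywhere. Then it has constant rank two near the image of $y$ in $\widetilde X$, so it maps a small neighbourhood of that point onto an embedded real surface. Since $f_Y$ has rank two at $y$, its image contains a neighbourhood of $f_Y(y)$ in this surface. So $f$ maps an open subset of $\widetilde X$ into $\RH$. By analyticity $f(\widetilde X)\subseteq\RH$, which contradicts $Z=\OH$.

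Thus $f$ has rank at least three at some point. Let $W=df(T^{1,0})\subseteq\mathfrak{p}_\C$ at that point, so that the rank is $\dim_\C(W+\overline W)$ and $\dim_\C W=2$. If $W\cap\overline W\neq0$, then $W$ contains a non-zero $\xi\in\mathfrak{p}$. But $W$ is abelian, and the centralizer of $\xi$ in $\mathfrak{p}_\C$ is $\C\xi$ because $G_\R$ has real rank one. So $W\cap\overline W=0$, and the rank is four. By analyticity, it is four on a dense open set.

For (iii), note that the pull-back of $\rho_X$ to $X'$ is Zariski dense. Its harmonic map is the pull-back of $f$, which has generic rank four. If the representation factored through a curve, then by uniqueness this map would also be pulled back from the curve. It would then have rank at most two.

For (iv), apply the theorem of Klevdal--Patrikis to $\rho_0$; its hypotheses hold by Proposition \ref{prop:quadruple} and Lemma \ref{lem:finite}. To study traces we may conjugate $\rho_0$ into $G(\mathcal O_L)$. Uniqueness in \eqref{eq:extension} then gives $\rho(\Pi)\subseteq G(L)$. By Burnside's theorem, the $\mathcal O_L$-span of $\Ad\rho_0(\pi_1(U))$ is a lattice in $\mathrm{End}(\g_L)$, and each $\Ad\rho(\beta)$ normalizes it. So the ratios of the eigenvalues of $\Ad\rho(\beta)$ are algebraic integers. One eigenvalue is $1$, so all of them are algebraic integers.

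By Vinberg's theorem, $\rho(\Pi)$ lies in an arithmetic subgroup $\Gamma$ of a form $\mathbf{G}$ of $G$ over the trace field $E$, which is a number field. A real form of $G$ is determined by any Zariski dense subgroup that it contains. So $\mathbf{G}$ becomes $F_{4(-20)}$ at the given real embedding of $E$. By Proposition \ref{prop:extend}, the embedding $\sigma|_E$ is real and $\mathbf{G}$ is compact there. Hence $\mathbf{G}$ is anisotropic over $E$, and $\Gamma$ is an irreducible cocompact lattice in $\prod_{v\mid\infty}\mathbf{G}(E_v)$ by \cite{BHC62}.

Finally, $E$ contains $\tr\Ad\mu=22+16\cos u+14\cos2u$. Its degree is therefore at least half of $[\Q(\cos u):\Q]$, which is unbounded as $u$ ranges over the admissible angles. Since $E$ is unchanged by conjugation and by passing to a commensurable group, the last assertion follows.
\end{proof}

\begin{remark}
By (iv), a finite \'etale cover of $X$ maps to a compact locally symmetric manifold whose universal cover has $\OH$ as a factor, and $f$ is the corresponding component of the lifted harmonic map. We do not assert that $G'$ is compact, and we do not know whether any of the groups $\rho_X(\pi_1(X))$ is discrete in $F_{4(-20)}$. Whether there is a harmonic map of rank four with Zariski dense monodromy from a compact K\"ahler manifold to a manifold covered by $\OH$ alone remains open.
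\end{remark}

\end{document}
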